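\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the KPZ formula for the Liouville heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the heat kernel version of the Knizhnik--Polyakov--Zamolodchikov (KPZ) formula, a theorem of Berestycki, Garban, Rhodes and Vargas. One bound on the dimension comes from testing the Dirichlet form of Liouville Brownian motion against a cutoff function. The other comes from stopping the process when it leaves a disc. The proof uses neither Brownian bridges nor the measure-based KPZ formula, and it applies to every Borel set and every $\gamma\in[0,2)$.
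\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} KPZ formula, Liouville heat kernel, capacity, exit times, Gaussian multiplicative chaos.}

\section{Introduction}

Liouville quantum gravity with parameter $\gamma\in[0,2)$ is the random planar geometry described by the formal tensor
\begin{equation}\label{tensor}
e^{\gamma X(x)}\,dx^2,
\end{equation}
where $X$ is a Gaussian free field. It has a volume measure $M_\gamma$, which is a Gaussian multiplicative chaos \cite{Kah,review}. It also has a diffusion $\LB$, the Liouville Brownian motion \cite{GRV1,Ber}, whose transition density $\p^\gamma_t(x,y)$ is the Liouville heat kernel \cite{GRV2,MRVZ,AK}.

According to Knizhnik, Polyakov and Zamolodchikov \cite{KPZ}, the Euclidean dimension of a fixed set is a quadratic function of its dimension in the geometry \eqref{tensor}. In the first rigorous forms of this relation, the latter dimension is defined through the $M_\gamma$-volumes of Euclidean balls or squares \cite{DS,RV,BJRV}; see \cite{BS} for cascades on the line. A version for the Liouville metric was obtained later in \cite{GP}, and KPZ scaling has recently been studied for the heat trace \cite{BK}.

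David and Bauer \cite{DB} proposed to read the dimension off the heat kernel, through its Mellin--Barnes transform. With an exponential damping, this transform is
\[
\M^{\alpha,\gamma}_s(x,y)=\int_0^\infty t^{-s}e^{-\alpha t}\,\p^\gamma_t(x,y)\,dt .
\]
For $\gamma=0$ and $s>0$ it is of order $|x-y|^{-2s}$ near the diagonal, so it can serve as a Riesz kernel. Let $\dim_\gamma(A)$ be the supremum of those $s$ for which $A$ carries a probability measure of finite energy for this kernel. Berestycki, Garban, Rhodes and Vargas \cite{BGRV} turned the prediction of \cite{DB} into the following theorem, which is stated in full as Theorem \ref{T} below.

\begin{theorem}\label{T:intro}
For each fixed Borel set $A\subset\R^2$, almost surely,
\begin{equation}\label{kpz}
\dim_0(A)=\Big(1+\frac{\gamma^2}{4}\Big)\dim_\gamma(A)-\frac{\gamma^2}{4}\dim_\gamma(A)^2 .
\end{equation}
\end{theorem}

The proof in \cite{BGRV}, which is the only one we know of, starts by writing $\M^{\alpha,\gamma}_s$ as an integral of functionals of Brownian bridges \cite{spectral}. Its upper bound on $\dim_\gamma(A)$ passes through a uniform volume estimate, a modified Frostman lemma and an extension of the measure-based KPZ formula. Its lower bound treats short and long bridges separately, after a comparison with an exactly scale invariant field. Short bridges require control of a large drift, and long ones require a decorrelation argument.

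We replace these steps by two inequalities, each proved with the field held fixed. The first (Lemma \ref{L:energy}) gives, for a probability measure $\mu$ on a small disc $B(x,r)$,
\[
\iint \M^{\alpha,\gamma}_s\,d\mu\,d\mu\ \ge\ c\,M_\gamma(B(x,2r))^{-s}.
\]
It holds because the Dirichlet energy of a planar cutoff function does not depend on its scale. The second (Lemma \ref{L:kernel}) is
\[
\M^{\alpha,\gamma}_s(x,y)\ \le\ C\ln\frac{16}{|x-y|}\ E_x\big[\tau^{-s}\big],
\]
where $\tau$ is the exit time of $\LB$ from $B(x,|x-y|/2)$. It holds because the process cannot approach $y$ before time $\tau$, so that the weight $t^{-s}$ is at most $\tau^{-s}$ and only a resolvent kernel remains. All time scales are handled at once. Each inequality then gives one half of the theorem by a first moment computation.

These two computations follow the established pattern. The covering argument and the idea of tilting a Frostman measure by $e^{s\gamma X}$ go back to \cite{BS,RV}, and the use of the Girsanov transform on the tilted measure is taken from \cite{BJRV,BGRV}. Lemma \ref{L:energy} rests on the classical duality between energies of measures and Dirichlet forms \cite[Section 2.2]{FOT}. Exit times are a standard tool for off-diagonal heat kernel bounds, and are used in that way for Liouville Brownian motion in \cite{AK}. Our contribution is to apply these last two tools directly to the Mellin--Barnes transform.

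\begin{remark}
No result of \cite{BGRV} is used, nor any form of the KPZ formula, nor any heat kernel estimate. Besides the basic properties of $\LB$ listed in Section \ref{S:LBM}, we quote three facts about multiplicative chaos (Section \ref{S:chaos}), all of which also enter the proof in \cite{BGRV}. The theorem is stated there for bounded sets, a restriction that the argument below does not need.
\end{remark}

\section{Setup}

The setting is that of \cite{BGRV}. We write $B(x,r)$ for the open Euclidean disc, and $2D=B(x,2r)$ when $D=B(x,r)$.

\subsection{Massive free field}

Let $X$ be the whole plane massive free field with mass $m>0$, with law $\Pb^X$ and expectation $\E^X$. Its covariance is
\begin{equation}\label{cov}
G_m(x,y)=\int_1^\infty k(u(x-y))\frac{du}{u}=\ln_+\frac1{|x-y|}+g_m(x,y),
\end{equation}
where $k(z)=\frac12\int_0^\infty e^{-\frac{m^2|z|^2}{2v}-\frac v2}\,dv$ and $g_m$ is bounded and continuous. As in \cite[Section 2.1]{GRV1}, fix $1=c_0<c_1<\cdots\to\infty$ and approximate $X$ by continuous centered Gaussian fields $X_n$, with independent increments in $n$ and covariance
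\[
K_n(x,y)=\int_1^{c_n}k(u(x-y))\frac{du}{u}.
\]
Thus $0\le K_n\le G_m$ and $K_n(x,x)=\ln c_n$. The inequality $e^{-a}\ge1-\sqrt a$ gives $k(z)\ge1-m|z|$. Integrating over $1\le u\le1/\rho$ only, we get
\begin{equation}\label{covlow}
K_n(x,z)\ge\ln\frac1\rho-2m\qquad\text{if }\ \frac1{c_n}\le\rho\le1\ \text{ and }\ |x-z|\le2\rho .
\end{equation}

\subsection{Liouville measure and Liouville Brownian motion}\label{S:LBM}

Fix $\gamma\in[0,2)$. The measures $e^{\gamma X_n(x)-\frac{\gamma^2}{2}\ln c_n}dx$ converge almost surely to the Liouville measure $M_\gamma$. Let $W$ be a planar Brownian motion independent of the field. We write $P_x$ and $E_x$ for its law and expectation when it starts from $x$, and $T_U$ for its exit time from an open set $U$. Set
\[
F_n(t)=\int_0^te^{\gamma X_n(W_v)-\frac{\gamma^2}{2}\ln c_n}\,dv .
\]
There is an event $\Omega_0$ of $\Pb^X$-probability one on which $M_\gamma$ is a Radon measure with full support and the following properties hold. They are classical when $\gamma=0$.

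\begin{enumerate}
\item[(a)] For every $x$, the functionals $F_n$ converge in $P_x$-probability, locally uniformly in time, to a continuous strictly increasing additive functional $F$ with $F(\infty)=\infty$. The Liouville Brownian motion $\LB_t=W_{F^{-1}(t)}$ is a strong Markov process with continuous paths, and it leaves $U$ at time $\tau_U=F(T_U)$. See \cite[Theorem 2.7]{GRV1} and \cite[Section 2.2]{AK}.

\item[(b)] The semigroup $(P^\gamma_t)$ of $\LB$ has a density $\p^\gamma_t(x,y)$ with respect to $M_\gamma$. This density is symmetric, is continuous in $(t,x,y)$ for $t>0$, and satisfies the Chapman--Kolmogorov equation. See \cite{GRV2} and \cite[Theorem 1.1]{AK}.

\item[(c)] The domain of the Dirichlet form $\cE$ of $\LB$ on $L^2(M_\gamma)$ contains $C_c^\infty(\R^2)$, and there $\cE(\phi,\phi)=\frac12\int|\nabla\phi|^2dx$. See \cite{GRV2} and \cite[Section 2.3]{AK}.

\item[(d)] If $U$ is a disc and $g_U$ is the Green function of $W$ in $U$, then for all $z\in U$ and all Borel $f\ge0$,
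\[
E_z\int_0^{\tau_U}f(\LB_t)\,dt=\int_Ug_U(z,w)f(w)\,M_\gamma(dw).
\]
See \cite[Section 2.4]{AK}.
\end{enumerate}

\subsection{Mellin--Barnes transform}

For $\alpha>0$, $s\ge0$ and a finite Borel measure $\mu$, define
\[
\M^{\alpha,\gamma}_s(x,y)=\int_0^\infty t^{-s}e^{-\alpha t}\p^\gamma_t(x,y)\,dt,
\qquad
I^\alpha_s(\mu)=\iint\M^{\alpha,\gamma}_s(x,y)\,\mu(dx)\mu(dy).
\]
Both take values in $[0,\infty]$. By (b) and Fatou's lemma, $\M^{\alpha,\gamma}_s$ is lower semicontinuous.

\subsection{Capacity dimension}

The quantum capacity and the quantum dimension of a Borel set $A$ are
\begin{align*}
\Cp^{\alpha,\gamma}_s(A)&=\sup\big\{I^\alpha_s(\mu)^{-1}:\ \mu\text{ a probability measure with }\mu(A)=1\big\},\\
\dim_\gamma(A)&=\sup\big\{s\ge0:\ \Cp^{\alpha,\gamma}_s(A)>0\big\},
\end{align*}
with $\sup\emptyset=0$. So the capacity is positive exactly when $A$ carries a nonzero finite measure of finite energy. We write $\dim_H$ for the Euclidean Hausdorff dimension.

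\subsection{KPZ formula}

For $q\in\R$, let
\[
\xi(q)=\Big(2+\frac{\gamma^2}{2}\Big)q-\frac{\gamma^2}{2}q^2 .
\]
Since $\gamma<2$, this function is an increasing bijection from $[0,1]$ onto $[0,2]$.

\begin{theorem}\label{T}
Let $A\subset\R^2$ be a Borel set, and let $s_*\in[0,1]$ solve $\xi(s_*)=\dim_H(A)$. Then $\Pb^X$-almost surely, for all $\alpha>0$,
\[
\Cp^{\alpha,\gamma}_s(A)>0\ \text{ for all }0\le s<s_*,\qquad \Cp^{\alpha,\gamma}_s(A)=0\ \text{ for all }s>s_* .
\]
In particular $\dim_\gamma(A)=s_*$ does not depend on $\alpha$, and \eqref{kpz} holds.
\end{theorem}

To obtain \eqref{kpz} from the first assertion, note that the case $\gamma=0$ gives $\dim_0(A)=\frac12\dim_H(A)$, which equals $\frac12\xi(s_*)$.

\section{Proof of the heat kernel KPZ formula}

We show that for each fixed $s>0$:
\begin{align}
&\text{if }s>s_*,\text{ then almost surely }\Cp^{\alpha,\gamma}_s(A)=0\text{ for all }\alpha>0;\label{UB}\\
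&\text{if }s<s_*,\text{ then almost surely }\Cp^{\alpha,\gamma}_s(A)>0\text{ for all }\alpha>0.\label{LB}
\end{align}
This is enough. Indeed, for $0\le s<s'$ the ratio of $t^{-s}e^{-\alpha t}$ to $t^{-s'}e^{-\alpha t/2}$ is bounded, so $\Cp^{\alpha/2,\gamma}_{s'}(A)>0$ implies $\Cp^{\alpha,\gamma}_s(A)>0$. Theorem \ref{T} therefore follows from \eqref{UB} and \eqref{LB} for rational $s$.

Below, $C$ denotes a finite deterministic constant whose value may vary. It may depend on $\gamma$, $m$ and $s$, and on nothing else.

\subsection{Background on Gaussian multiplicative chaos}\label{S:chaos}

We need two moment bounds. For $0<s\le1$, $x\in\R^2$ and $0<r\le1$,
\begin{align}
\E^X\big[M_\gamma(B(x,r))^s\big]&\le Cr^{\xi(s)},\label{pos}\\
\sup_{n\ge1}\ \E^XE_x\big[F_n(T_{B(x,r)})^{-s}\big]&\le Cr^{\xi(-s)}.\label{neg}
\end{align}
The first is the power law spectrum of $M_\gamma$; see \cite[Theorem 2.14]{review} or \cite[Section 2.2]{GRV1}. The second is \cite[Proposition 2.12]{GRV1}. (It is equivalent to the same bound for $F$, by Fatou's lemma in one direction and the conditional Jensen inequality in the other.) For $\gamma=0$ both follow from scaling.

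The third fact is Kahane's non-degeneracy theorem. See \cite{Kah}, or \cite[Theorems 2.5 and 2.6]{review} together with the zero-one law recalled there.

\begin{theorem}[Kahane]\label{Kahane}
Let $\nu$ be a probability measure with compact support $L\subset\R^2$ such that $\sup_{x,r}r^{-\delta}\nu(B(x,r))<\infty$ for some $\delta>0$. If $0\le\theta<\sqrt{2\delta}$, then almost surely the measures
\begin{equation}\label{tilt}
\widetilde\nu_\ell(dx)=e^{\theta X_\ell(x)-\frac{\theta^2}{2}\ln c_\ell}\,\nu(dx)
\end{equation}
converge weakly, as $\ell\to\infty$, to a finite measure $\widetilde\nu$ on $L$ which is nonzero and has no atoms.
\end{theorem}

\subsection{Upper bound}

A measure carried by a disc of small quantum volume must have large energy.

\begin{lemma}\label{L:energy}
On $\Omega_0$, for all $\alpha,\lambda,s>0$, every disc $D$ and every finite measure $\mu$ carried by $D$,
\[
\mu(D)^2\le C\lambda^{-s}\big(1+(\alpha+\lambda)M_\gamma(2D)\big)\,I^\alpha_s(\mu).
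\]
\end{lemma}

We first deduce \eqref{UB}, and then prove the lemma.

\begin{proof}[Proof of \eqref{UB}]
If $s>1$, letting $\lambda\to\infty$ in Lemma \ref{L:energy} shows that every nonzero measure on a disc has infinite energy. Hence every probability measure has infinite energy, and all capacities vanish.

Now let $s_*<s\le1$, so that $\xi(s)>\dim_H(A)$. For each $j\ge1$, cover $A$ by countably many deterministic discs $D_{j,i}$ with radii $r_{j,i}\le\frac12$ such that $\sum_ir_{j,i}^{\xi(s)}\le2^{-j}$. Put
\[
\Sigma_j=\sum_iM_\gamma(2D_{j,i})^s .
\]
By \eqref{pos}, $\E^X\sum_j\Sigma_j<\infty$, so $\Sigma_j\to0$ almost surely. Fix a field in $\Omega_0$ for which this holds.

Let $\alpha>0$, let $\mu$ be a probability measure with $\mu(A)=1$, and take $j$ so large that $\Sigma_j\le1$. Partition $A$ into Borel sets $A_i\subset D_{j,i}$, and let $\mu_i$ be the restriction of $\mu$ to $A_i$. Lemma \ref{L:energy} with $\lambda=1/M_\gamma(2D_{j,i})\ge1$ gives
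\[
\mu(A_i)^2\le C(2+\alpha)\,M_\gamma(2D_{j,i})^s\,I^\alpha_s(\mu_i).
\]
The kernel is nonnegative, so $\sum_iI^\alpha_s(\mu_i)\le I^\alpha_s(\mu)$. By the Cauchy--Schwarz inequality,
\[
1=\Big(\sum_i\mu(A_i)\Big)^2\le C(2+\alpha)\,\Sigma_j\,I^\alpha_s(\mu).
\]
Letting $j\to\infty$ gives $I^\alpha_s(\mu)=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:energy}]
Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(M_\gamma)$. Set $\beta=\alpha+\lambda$, $\cE_\beta=\cE+\beta\langle\cdot,\cdot\rangle$ and $R_\beta=\int_0^\infty e^{-\beta t}P^\gamma_t\,dt$. Let $r$ be the radius of $D$, and choose $\phi\in C_c^\infty(2D)$ with $0\le\phi\le1$, $\phi=1$ on $D$ and $|\nabla\phi|\le2/r$. By (c),
\[
\cE_\beta(\phi,\phi)\le6\pi+\beta M_\gamma(2D).
\]

For $\eps>0$ let $u_\eps=\int\p^\gamma_\eps(\cdot,y)\,\mu(dy)$. By (b), for all $t\ge0$,
\[
\langle u_\eps,P^\gamma_tu_\eps\rangle=\iint\p^\gamma_{t+2\eps}\,d\mu\,d\mu<\infty ,
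\]
and in particular $u_\eps\in L^2(M_\gamma)$. The resolvent satisfies $\cE_\beta(R_\beta u_\eps,\cdot)=\langle u_\eps,\cdot\rangle$. The Cauchy--Schwarz inequality for $\cE_\beta$ therefore gives
\begin{align*}
\Big(\int P^\gamma_\eps\phi\,d\mu\Big)^2=\langle u_\eps,\phi\rangle^2
&\le\cE_\beta(\phi,\phi)\,\langle u_\eps,R_\beta u_\eps\rangle\\
&\le\cE_\beta(\phi,\phi)\,e^{2\beta\eps}\int_0^\infty e^{-\beta t}\iint\p^\gamma_t\,d\mu\,d\mu\;dt .
\end{align*}
As $\eps\to0$, the left-hand side tends to $\mu(D)^2$, because $\LB$ has continuous paths. Finally $e^{-\lambda t}\le C(\lambda t)^{-s}$, so the last integral is at most $C\lambda^{-s}I^\alpha_s(\mu)$.
\end{proof}

\subsection{Lower bound}

Here the kernel is controlled by a single exit time.

\begin{lemma}\label{L:kernel}
On $\Omega_0$, for every $\alpha>0$ and $o\in\R^2$ there is a finite constant $\Lambda=\Lambda(X,\alpha,o)$ such that, for all $s>0$ and all distinct $x,y\in B(o,\frac12)$,
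\[
\M^{\alpha,\gamma}_s(x,y)\le\Lambda\ln\frac{16}{|x-y|}\ E_x\big[\tau_{B(x,|x-y|/2)}^{-s}\big].
\]
\end{lemma}

Fix $0<s<s_*$ and $\delta$ with $\xi(s)<\delta<\dim_H(A)$. Frostman's lemma \cite[Theorem 8.8]{Mat} provides a probability measure $\nu$ with compact support $L\subset A$ and $\sup_{x,r}r^{-\delta}\nu(B(x,r))<\infty$. After restricting and renormalizing $\nu$, we may assume that $L$ lies in a disc $B(o,\frac12)$. Put $\theta=s\gamma$. Since
\[
\frac{\theta^2}{2}<2s\le\xi(s)<\delta,
\]
Theorem \ref{Kahane} applies. Let $\widetilde\nu$ be the limit of the measures \eqref{tilt}. For $x,y\in L$, define
\[
H_n(x,y)=\ln\frac{16}{|x-y|}\ E_x\big[F_n(T_{B(x,|x-y|/2)})^{-s}\big]\qquad\text{if }|x-y|>1/c_n,
\]
and $H_n(x,y)=0$ otherwise.

\begin{lemma}\label{L:mean}
We have $\ \sup_n\E^X\iint H_n\,d\widetilde\nu\,d\widetilde\nu<\infty$.
\end{lemma}

Again we conclude first and prove the lemmas afterwards.

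\begin{proof}[Proof of \eqref{LB}]
By Lemma \ref{L:mean} and Fatou's lemma, $J=\liminf_n\iint H_n\,d\widetilde\nu\,d\widetilde\nu$ is almost surely finite. On $\Omega_0$, Lemma \ref{L:kernel}, property (a) and Fatou's lemma give
\[
\M^{\alpha,\gamma}_s(x,y)\le\Lambda\liminf_nH_n(x,y)
\]
for all $\alpha>0$ and all distinct $x,y\in L$. The diagonal is null for $\widetilde\nu\otimes\widetilde\nu$, since $\widetilde\nu$ has no atoms. So almost surely $I^\alpha_s(\widetilde\nu)\le\Lambda J<\infty$ for every $\alpha>0$. As $\widetilde\nu$ is nonzero and carried by $A$, this proves \eqref{LB}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:kernel}]
The field is fixed, and we take $o=0$ to lighten the notation. Let $U=B(0,3)$ and $h(z)=E_z[e^{-\alpha\tau_U}]$, so that $h<1$ on $U$. By the strong Markov property, $h(z)\le E_z[h(W_{T_{B(0,2)}})]$ for $|z|<2$. The right-hand side is a Poisson integral, so it is continuous on $B(0,2)$, and it is smaller than $1$ there. Hence
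\[
\kappa:=\sup_{|z|\le1}h(z)<1 .
\]

Let $r=|x-y|/2$ and $0<\eps<r/2$. Define
\[
f=\frac{\ind_{B(y,\eps)}}{M_\gamma(B(y,\eps))},\qquad
\psi(z)=E_z\int_0^\infty e^{-\alpha t}f(\LB_t)\,dt,\qquad
S=\sup_{|z-y|=r}\psi(z).
\]
Since $f$ is bounded, $S$ is finite. A path started outside $B(y,r)$ must meet the circle $\partial B(y,r)$ before it reaches $B(y,\eps)$. So the strong Markov property gives
\begin{equation}\label{max}
\psi(z)\le S\qquad\text{whenever }|z-y|\ge r .
\end{equation}
Now let $|z-y|=r$. Then $|z|\le1$, so $U\subset B(z,4)$, and for $w\in B(y,\eps)$ we have
\[
g_U(z,w)\le\frac1\pi\ln\frac4{|z-w|}\le\frac1\pi\ln\frac8r .
\]
Splitting the integral that defines $\psi(z)$ at $\tau_U$, and using (d) and \eqref{max}, we get $\psi(z)\le\frac1\pi\ln\frac8r+\kappa S$. Taking the supremum over $z$ gives
\[
S\le\Lambda\ln\frac8r,\qquad\text{where }\Lambda=\frac1{\pi(1-\kappa)} .
\]

Finally, start the process from $x$ and let $\tau=\tau_{B(x,r)}$. Up to and including time $\tau$, it stays at distance at least $r$ from $y$. Therefore, by the strong Markov property and \eqref{max},
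\begin{align*}
\int\M^{\alpha,\gamma}_s(x,w)f(w)\,M_\gamma(dw)
&=E_x\int_\tau^\infty t^{-s}e^{-\alpha t}f(\LB_t)\,dt\\
&\le E_x\big[\tau^{-s}\psi(\LB_\tau)\big]\le\Lambda\ln\frac8r\ E_x[\tau^{-s}] .
\end{align*}
The left-hand side is an average of $\M^{\alpha,\gamma}_s(x,\cdot)$ over $B(y,\eps)$. The lemma follows by letting $\eps\to0$ and using lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:mean}]
Let $\ell\ge n$, and let $x,y\in L$ with $\rho=|x-y|>1/c_n$. Note that $\rho<1$. The weight
\[
Z=e^{\theta X_\ell(x)+\theta X_\ell(y)-\theta^2\ln c_\ell}
\]
has mean $e^{\theta^2K_\ell(x,y)}\le C\rho^{-\theta^2}$, by \eqref{cov}. By the Girsanov formula for Gaussian processes, biasing the law of the field by $Z/\E^X[Z]$ adds to $X_n$ the deterministic function $\theta K_n(x,\cdot)+\theta K_n(y,\cdot)$. By \eqref{covlow}, this function is at least $2\theta\ln\frac1\rho-C$ on $B(x,\rho/2)$. The shift thus multiplies $F_n(T_{B(x,\rho/2)})^{-s}$ by at most $C\rho^{2s\gamma\theta}=C\rho^{2\theta^2}$. Using \eqref{neg} and the identity $\theta^2+\xi(-s)=-\xi(s)$, we obtain
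\[
\E^X\big[Z\,H_n(x,y)\big]\le C\ln\frac{16}{\rho}\cdot\rho^{-\theta^2}\rho^{2\theta^2}\rho^{\xi(-s)}=C\rho^{-\xi(s)}\ln\frac{16}{\rho}.
\]
Integrating over $x$ and $y$,
\begin{equation}\label{final}
\E^X\iint H_n\,d\widetilde\nu_\ell\,d\widetilde\nu_\ell\le C\iint|x-y|^{-\xi(s)}\ln\frac{16}{|x-y|}\,\nu(dx)\nu(dy).
\end{equation}
The right-hand side does not depend on $n$ or $\ell$, and it is finite because $\xi(s)<\delta$.

It remains to let $\ell\to\infty$. By Brownian scaling, the law of $F_n(T_{B(x,r)})$ under $P_x$ is that of
\[
r^2\int_0^{T_{B(0,1)}}e^{\gamma X_n(x+rW_v)-\frac{\gamma^2}{2}\ln c_n}\,dv
\]
under $P_0$, and this variable is continuous in $(x,r)$. By Fatou's lemma, the nonnegative kernel $H_n$ is therefore lower semicontinuous on $L\times L$. The weak convergence of $\widetilde\nu_\ell$ then gives, almost surely,
\[
\iint H_n\,d\widetilde\nu\,d\widetilde\nu\le\liminf_{\ell\to\infty}\iint H_n\,d\widetilde\nu_\ell\,d\widetilde\nu_\ell .
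\]
Taking expectations, we conclude by Fatou's lemma and \eqref{final}.
\end{proof}

\end{document}
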